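\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sinc}{sinc}

\title{Approximation Classes of Deep Rectifier Networks\\ Are Not Smoothness Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the functions that sparsely connected ReLU or RePU networks approximate at rate $n^{-\alpha}$ can be recognized from the size of their coefficients in some basis, frame or integral transform. For unrestricted depth they cannot, whatever loss of rate is accepted: no embedding $A^\alpha_q\hookrightarrow A^\beta_\infty$ between the approximation classes factors through a quasi-normed lattice. For depth $L$ in dimension $d$, such a factorization forces $\beta\le\alpha/\kappa$ with an explicit $\kappa\approx dL/2$. This factor is sharp for $d=1$, so that no other system improves on the Besov scale. For $d\ge2$, two hidden layers already restrict every frame of $L^2$ to $\beta\le3/8$, however large $\alpha$ is. We also separate ReLU from RePU networks of unrestricted depth, by a univariate function that the latter approximate faster than any algebraic rate and the former at no algebraic rate.
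\end{abstract}

\section{Introduction}\label{sec:intro}
A complete theory of an approximation tool identifies the functions that it approximates at a given rate. For wavelets and free-knot splines these functions form a Besov space, and membership is decided by the size of wavelet coefficients \cite{DeVore}. For deep neural networks (NNs) we know many conditions that are sufficient for a given rate, but no characterization. Gribonval, Kutyniok, Nielsen and Voigtlaender \cite{GKNV} introduced the approximation classes of NNs and posed the problem of characterizing them more finely. The search for model classes adapted to deep networks is also discussed in the survey \cite{DHP}.

\subsection*{Contribution}
We show that a characterization of the classical kind does not exist, and we quantify how the obstruction grows with depth. We first recall what is known. Complexity always means the number of nonzero weights.

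Ali and Nouy \cite{AN} emulate wavelet expansions to show that Besov spaces of smoothness $\alpha$, on or above the critical embedding line, are approximated at rate $n^{-\alpha/d}$ by networks of rectified power units (RePU). For the rectified linear unit (ReLU) they obtain every smaller rate. Related direct estimates are in \cite{BGKP,Suzuki,Yarotsky}, and the faster rates of very deep networks are in \cite{Nagler,Siegel}.

In the inverse direction, it is shown in \cite{GKNV} that for $d=1$ and depth $L$ the rate $n^{-\alpha}$ implies Besov smoothness $\alpha/\lfloor L/2\rfloor$, and that for unrestricted depth it implies no Besov smoothness. Self-similar functions with fast rates are studied in \cite{DDFHP}. These results concern particular scales of spaces. Elbr\"achter and Petersen \cite{EP} come closest to our question. They construct function classes on which compositional approximation has strictly better rates than $M$-term approximation from well-behaved dictionaries.

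Here we study the approximation classes themselves. We allow any linear transform, discrete or continuous and of any redundancy, and any quasi-norm that depends monotonically on the absolute values of the coefficients. We prove that every such description loses a factor of about $dL/2$ in the rate, which for $d=1$ is exactly the factor in \cite{GKNV}. In particular, the classes have no unconditional basis once $L\ge4$, or once $L\ge3$ if $d\ge2$.

The proof compares arbitrary sign patterns, which are expensive for networks, with products of a few sign patterns, which are cheap. A lattice cannot tell the two apart. The argument is in the spirit of the work of Gordon and Lewis \cite{GL} on tensor products and of Donoho's use of hypercubes \cite{Donoho}.

We also settle whether the different treatment of ReLU and RePU in \cite{AN} reflects a real difference. By \cite{GKNV}, all powers $r\ge2$ give the same classes, and at \emph{fixed} depth the ReLU classes are smaller for large rates. With unrestricted depth, ReLU networks multiply bounded numbers at logarithmic cost \cite{Yarotsky}, and one might expect the difference to disappear up to logarithms. We show that it is as large as it can be on the scale of algebraic rates.

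\subsection*{Outline}
Sections \ref{sec:nn} to \ref{sec:main} fix the setting and summarize the results. Section \ref{sec:prelim} collects facts about networks, and Section \ref{sec:lat} contains the argument on lattices. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:inverse}. Section \ref{sec:frames} treats frames in several variables, and Section \ref{sec:relu} compares ReLU with RePU.

\subsection*{Notation and Terminology}
Throughout, $\Omega=(0,1)^d$ and $1\le p\le\infty$. We write $\|\cdot\|_p$ for the $L^p$ norm, $|\cdot|$ for the Euclidean norm or the Lebesgue measure, and $[n]=\{1,\dots,n\}$. The symbol $\hookrightarrow$ denotes a continuous embedding. The constants $c$, $C$ and those implied by $\lesssim$ may depend on the fixed spaces and operators, but not on running parameters such as $n$.

A \emph{quasi-normed lattice} is a real vector lattice $Y$ with a quasi-norm such that $|y|\le|y'|$ implies $\|y\|_Y\le\|y'\|_Y$. Weighted and mixed $\ell^p$ and $L^p$ spaces, Lorentz spaces and spaces of measures are examples. A lattice of measurable functions has \emph{finite indices} if there are $0<\sigma\le\bar\sigma<\infty$ such that, for all finite families,
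\begin{equation}\label{eq:indices}
\Big\|\Big(\sum|y_j|^\sigma\Big)^{1/\sigma}\Big\|_Y\lesssim\Big(\sum\|y_j\|_Y^\sigma\Big)^{1/\sigma},\qquad
\Big(\sum\|y_j\|_Y^{\bar\sigma}\Big)^{1/\bar\sigma}\lesssim\Big\|\Big(\sum|y_j|^{\bar\sigma}\Big)^{1/\bar\sigma}\Big\|_Y .
\end{equation}
Mixed Lebesgue spaces with finite exponents have this property.

\subsection{Neural Networks}\label{sec:nn}
We follow the conventions of \cite{AN,GKNV}. Let $\rho_r(t)=\max\{0,t\}^r$ for an integer $r\ge1$. A network of depth $L$ realizes a function
\[
T_L\circ\boldsymbol\sigma_{L-1}\circ T_{L-1}\circ\dots\circ\boldsymbol\sigma_1\circ T_1:\R^d\to\R ,
\]
where the $T_l$ are affine and each $\boldsymbol\sigma_l$ applies either $\rho_r$ or the identity to each coordinate. It has $L-1$ hidden layers. Its \emph{weights} are the nonzero entries of the matrices of the $T_l$, and their magnitude is not restricted. The case $r=1$ is ReLU and the case $r\ge2$ is RePU.

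For $n\ge1$ and $2\le L\le\infty$, let $\Sigma^{r,L}_n$ be the set of realizations with at most $n$ weights and depth at most $L$. Put $\Sigma_0^{r,L}=\{0\}$.

\subsection{Approximation Classes}
Let $E(f,\Sigma)_p=\inf_{F\in\Sigma}\|f-F\|_p$. For $\alpha>0$ and $0<q\le\infty$, the class $A^\alpha_q(L^p,\Sigma^{r,L})$ consists of the $f\in L^p(\Omega)$ for which
\[
\|f\|_{A^\alpha_q}:=\Big\|\big(n^{\alpha-1/q}E(f,\Sigma^{r,L}_{n-1})_p\big)_{n\ge1}\Big\|_{\ell^q}<\infty .
\]
We have $\Sigma^{r,L}_n+\Sigma^{r,L}_n\subset\Sigma^{r,L}_{Cn}$, and the classes are quasi-Banach spaces \cite{GKNV}. They grow when $q$ or $L$ increases and when $p$ decreases. Moreover $A^\alpha_\infty\hookrightarrow A^{\alpha'}_q$ for $\alpha'<\alpha$. By definition,
\begin{equation}\label{eq:bern}
\|f\|_{A^\alpha_q}\lesssim n^\alpha\|f\|_p\qquad\text{for $f$ in the $L^p$ closure of }\Sigma_n^{r,L}.
\end{equation}

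\subsection{Main Result}\label{sec:main}
We look for a condition on coefficients that is necessary for the rate $\alpha$ and sufficient for the rate $\beta$. A characterization is the case $\beta=\alpha$.

\begin{definition}[Coefficient Description]\label{def:desc}
Let $A,B\hookrightarrow L^1(\Omega)$ be quasi-normed spaces. The pair $(A,B)$ has a \emph{coefficient description} if there are a quasi-normed lattice $Y$ and a bounded linear map $T:A\to Y$ such that one of the following holds.
\begin{enumerate}[label=(D\arabic*)]
\item There is a bounded linear map $S:Y\to B$ with $STf=f$ for all $f\in A$.
\item $Y$ is a lattice of measurable functions with finite indices, and $\|f\|_B\lesssim\|Tf\|_Y$ for all $f\in A$.
\end{enumerate}
\end{definition}

In (D1), $T$ is an analysis and $S$ a synthesis operator. This case occurs whenever $A\hookrightarrow X\hookrightarrow B$ for a space $X$ that is isomorphic to a complemented subspace of a lattice. It covers quasi-Banach spaces with an unconditional basis (see \cite{AABW}) or with an atomic decomposition over a solid sequence space. Examples are the Besov, Triebel--Lizorkin and modulation spaces, and spaces defined by curvelet or shearlet coefficients. Case (D2) needs no synthesis and covers quasi-norms defined by derivatives, differences or integral transforms. Some condition on $Y$ is necessary in (D2), because every separable Banach space embeds in $\ell^\infty$.

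Define
\[
\kappa(d,L):=\begin{cases}d(L-1)/2,&L\text{ odd},\\ d(L-2)/2+1,&L\text{ even},\end{cases}
\qquad\text{so that}\qquad \kappa(1,L)=\lfloor L/2\rfloor .
\]
Table \ref{tab} summarizes the restrictions that we obtain. The comparison of ReLU and RePU is Theorem \ref{thm:relu}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
Dimension & Depth & Restriction & Sharpness & Reference\\
\midrule
$d\ge1$ & $L=\infty$ & no $\beta>0$ is possible & & Theorem \ref{thm:main}\\
$d=1$ & $3\le L<\infty$ & $\beta\le\alpha/\lfloor L/2\rfloor$ & all $L$ & Theorems \ref{thm:main}, \ref{thm:sharp}\\
$d\ge2$ & $3\le L<\infty$ & $\beta\le\alpha/\kappa(d,L)$ & odd $L$, $L^\infty$ to $L^1$ & Theorems \ref{thm:main}, \ref{thm:sharp}\\
$d\ge2$ & $3\le L<\infty$ & $\beta\le3/8$ for frames of $L^2$ & not claimed & Theorem \ref{thm:frames}\\
\bottomrule
\end{tabular}
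\caption{Restrictions on coefficient descriptions of $(A^\alpha_q,A^\beta_\infty)$ for networks of depth $L$ and any power $r\ge1$. Sharpness holds for the ranges of $\beta$ stated in Theorem \ref{thm:sharp}.}
\label{tab}
\end{table}

\section{Preliminaries on Rectifier Networks}\label{sec:prelim}
We use the elementary calculus of networks from \cite{GKNV}. Under composition, depths and numbers of weights add. Multiplying out two adjacent affine maps saves one layer. Networks can be run in parallel and added, after padding the shorter ones with identity neurons.

\begin{lemma}[Change of Activation]\label{lem:act}
Suppose that a network with $n$ weights and depth $L$ uses activations from $\{\mathrm{id},\rho_1,\dots,\rho_r\}$. Then its realization is a locally uniform limit of elements of $\Sigma^{r,L}_{r^2n}$.
\end{lemma}

\begin{proof}
Let $\Delta_h$ be the forward difference. For $1\le j\le r$, we have $\frac{j!}{r!}h^{j-r}\Delta_h^{r-j}\rho_r\to\rho_j$ locally uniformly as $h\to0$. This replaces each neuron by at most $r$ neurons, and each weight by at most $r^2$ weights.
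\end{proof}

A neuron that does not depend on the input can be absorbed into biases, and one that does not feed the output can be deleted. So every element of $\Sigma_n^{r,L}$ is realized by a \emph{reduced} network, in which each hidden neuron lies on a path of weights from an input to the output. A reduced network has at most $n$ hidden neurons, depth at most $n$, and at most $2n+1$ parameters (weights and biases). There are at most $(Cn)^{Cn}$ reduced architectures.

The next lemma is the standard counting argument of \cite{BHLM,GJ}.

\begin{lemma}[Sign Patterns]\label{lem:count}
Let $n,N\ge2$, $x_1,\dots,x_N\in\R^d$ and $t_1,\dots,t_N\in\R$. The logarithm of the number of vectors $(\sign(F(x_k)-t_k))_{k\le N}$ with $F\in\Sigma^{r,L}_n$ is at most
\[
Cn\log(nN)\quad\text{if }L<\infty,\qquad Cn(n+\log N)\quad\text{if }L=\infty .
\]
\end{lemma}

\begin{proof}
By Warren's theorem \cite{Warren}, in the form given in \cite{GJ}, $M$ polynomials of degree at most $D$ in $P$ real variables take at most $(8eDM)^P$ sign vectors in $\{-1,0,1\}^M$. It suffices to treat one reduced architecture, so that $P\le2n+1$.

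Fix the signs of all pre-activations in the first $l-1$ layers at all $N$ points. The pre-activations in layer $l$ are then at most $nN$ polynomials of degree at most $lr^{l-1}$ in the parameters. Multiplying Warren's bound over the layers gives the first estimate.

For the second, note that at a given point each pre-activation, and the output minus $t_k$, equals one of at most $2^n$ polynomials of degree at most $nr^n$. There is one polynomial for each activation pattern. The signs of these at most $N(n+1)2^n$ polynomials determine the actual pattern, layer by layer, and hence the sign at the output. Now apply Warren's bound once.
\end{proof}

\begin{theorem}[Number of Pieces {\cite[Section 5]{GKNV}}]\label{thm:pieces}
For $d=1$ and $L<\infty$, each element of $\Sigma^{r,L}_n$ is piecewise polynomial, with at most $Cn^{\lfloor L/2\rfloor}$ pieces of degree at most $r^{L-1}$.
\end{theorem}

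\section{Lattices and Coefficient Descriptions}\label{sec:lat}
This section does not involve networks. We need two classical theorems.

\begin{theorem}[Representation {\cite[Section 45]{LZ}}]\label{thm:kak}
Let $Y$ be a quasi-normed lattice and let $0\le u\in Y$ be nonzero. Equip $Y_u=\{y:|y|\le cu\text{ for some }c\}$ with the norm given by the infimum of such $c$. Then $Y_u$ is isometrically lattice isomorphic to a dense sublattice of $C(K)$, for a compact Hausdorff space $K$, and $u$ corresponds to the constant $1$.
\end{theorem}

The theorem holds for all Archimedean vector lattices, and a monotone quasi-norm implies the Archimedean property.

\begin{theorem}[Grothendieck, see {\cite[Section 2]{Pisier}}]\label{thm:gro}
For each bounded linear map $S:C(K)\to L^1(\Omega)$ there is a probability measure $\mu$ on $K$ with $\|Sy\|_1\le2\|S\|\,\|y\|_{L^2(\mu)}$ for all $y\in C(K)$.
\end{theorem}

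Fix an integer $\kappa\ge1$. Let $N=n^\kappa$ with $n\ge2$, and index $\R^N$ by $k\in[n]^\kappa$. A \emph{product sign vector} is a vector $\xi$ of the form
\[
\xi_k=\epsilon^1_{k_1}\cdots\epsilon^\kappa_{k_\kappa},\qquad \epsilon^1,\dots,\epsilon^\kappa\in\{\pm1\}^n .
\]
It is \emph{random} if all the $\epsilon^i_j$ are independent and uniform. The following is a special case of Bonami's inequality \cite{Bonami}.

\begin{lemma}[Anticoncentration]\label{lem:anti}
For a random product sign vector $\xi$ and any $\lambda\in\R^N$,
\[
\P\big(|\ip\lambda\xi|\ge|\lambda|/2\big)\ge3^{-\kappa}/2 .
\]
\end{lemma}

\begin{proof}
Let $Z=\ip\lambda\xi$. The $\xi_k$ are orthonormal, so $\E Z^2=|\lambda|^2$. Write $Z=\sum_j\epsilon^\kappa_jZ_j$, where the $Z_j$ do not depend on $\epsilon^\kappa$. Then
\[
\E Z^4\le3\,\E\Big(\sum_jZ_j^2\Big)^2\le3\Big(\sum_j(\E Z_j^4)^{1/2}\Big)^2 .
\]
By induction on $\kappa$, we get $\E Z^4\le3^\kappa|\lambda|^4$. Apply the Paley--Zygmund inequality to $Z^2$.
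\end{proof}

We now show that a bound on the $2^{\kappa n}$ product sign vectors extends to half of all $2^N$ sign vectors.

\begin{lemma}[Transfer]\label{lem:transfer}
Suppose that $(A,B)$ has a coefficient description. There are constants $C$ and $b$, depending only on the description and on $\kappa$, with the following property. Let $\Psi:\R^N\to A$ be linear. Suppose that $\|\Psi e_k\|_A\le R_0$ for all unit vectors $e_k$, and $\|\Psi\xi\|_A\le R$ for all product sign vectors $\xi$. Then for at least half of the $g\in\{\pm1\}^N$ there is $F_g\in B$ with
\[
\|F_g\|_B\le CR(\log N)^b,\qquad\|\Psi g-F_g\|_1\le CR_0/N .
\]
\end{lemma}

\begin{proof}
Let $g$ be uniform on $\{\pm1\}^N$ and put $y_k=T\Psi e_k$. All probability spaces below are finite.

\emph{Case (D1).} The quasi-triangle inequality gives $\gamma\ge1$ such that the quasi-norm of a sum of $M$ elements of $Y$ is at most $(2M)^\gamma$ times their largest quasi-norm. Hence $u=\sum_k|y_k|$ satisfies $\|u\|_Y\lesssim N^\gamma R_0$. If $u=0$, then $\Psi=0$ and there is nothing to prove. Otherwise we identify $Y_u$ with a sublattice of $C(K)$ by Theorem \ref{thm:kak}. The restriction of $S$ to $Y_u$ extends to a map $C(K)\to L^1$ of norm $\lesssim\|u\|_Y$. By Theorem \ref{thm:gro}, there is a probability measure $\mu$ on $K$ with
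\begin{equation}\label{eq:pietsch}
\|Sz\|_1\lesssim N^\gamma R_0\|z\|_{L^2(\mu)},\qquad z\in Y_u .
\end{equation}
Set
\[
\eta=N^{-2\gamma-2},\qquad t=\sqrt{2\log(1/\eta)},\qquad M=\lceil2\cdot3^\kappa\log(1/\eta)\rceil .
\]
Let $\xi^1,\dots,\xi^M$ be random product sign vectors, independent of each other and of $g$. Define the following elements of $Y_u$:
\[
w=2t\sum_{j=1}^M|T\Psi\xi^j|,\qquad y=(T\Psi g\wedge w)\vee(-w),\qquad z=T\Psi g-y .
\]
Then $\Psi g=Sy+Sz$. Since $|y|\le w$, for every outcome we have
\[
\|Sy\|_B\lesssim\|w\|_Y\lesssim tM^\gamma R\lesssim R(\log N)^{\gamma+1/2}.
\]

To estimate $z$, fix $\omega\in K$ and put $\lambda=(y_k(\omega))_k$, so that $(T\Psi a)(\omega)=\ip\lambda a$ for $a\in\R^N$. If $z(\omega)\ne0$, then either $|\ip\lambda g|>t|\lambda|$, or $|\ip\lambda{\xi^j}|<|\lambda|/2$ for all $j$. By Hoeffding's inequality and Lemma \ref{lem:anti},
\[
\P(z(\omega)\neq0)\le2e^{-t^2/2}+e^{-M3^{-\kappa}/2}\le3\eta .
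\]
Also $|z|\le|T\Psi g|\le u=1$ on $K$. Hence $\E\|z\|^2_{L^2(\mu)}\le3\eta$, and \eqref{eq:pietsch} gives $\E\|Sz\|_1\lesssim R_0/N$. By Markov's inequality, for at least half of the $g$ some choice of the $\xi^j$ gives $\|Sz\|_1\lesssim R_0/N$. For this choice, take $F_g=Sy$.

\emph{Case (D2).} Let $\xi$ be a random product sign vector. We use the second inequality in \eqref{eq:indices}, then Khintchine's inequality pointwise, then Lemma \ref{lem:anti} pointwise, and then the first inequality in \eqref{eq:indices}:
\begin{align*}
\big(\E\|T\Psi g\|_Y^{\bar\sigma}\big)^{1/\bar\sigma}
&\lesssim\big\|(\E|T\Psi g|^{\bar\sigma})^{1/\bar\sigma}\big\|_Y
\lesssim\Big\|\Big(\sum_k|y_k|^2\Big)^{1/2}\Big\|_Y\\
&\lesssim\big\|(\E|T\Psi\xi|^{\sigma})^{1/\sigma}\big\|_Y
\lesssim\big(\E\|T\Psi\xi\|_Y^\sigma\big)^{1/\sigma}\lesssim R .
\end{align*}
By Markov's inequality and (D2), the choice $F_g=\Psi g$ works for at least half of the $g$.
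\end{proof}

\section{Optimal Inverse Estimates for Rectifier Networks}\label{sec:inverse}
To apply Lemma \ref{lem:transfer}, we need $n^\kappa$ disjointly supported functions whose combinations with product signs cost only $O(n)$ weights. We obtain them from a signed version of Telgarsky's sawtooth \cite{Telgarsky}. The point is that a sign passes unchanged through an odd function. Let
\[
\Lambda(t)=2\rho_1(t)-4\rho_1(t-\tfrac12)+2\rho_1(t-1)
\]
be the hat function of height one on $[0,1]$.

\begin{lemma}[Complexity of Product Signs]\label{lem:prod}
Let $3\le L<\infty$, $\kappa=\kappa(d,L)$ and $N=n^\kappa$. There are functions $\psi_k:\Omega\to[0,2]$, $k\in[n]^\kappa$, with the following properties. The constants depend only on $d$ and $L$.
\begin{enumerate}
\item $\psi_k\psi_{k'}=0$ for $k\ne k'$, and $|\{\psi_k\ge1/2\}|\ge c/N$.
\item $\psi_k\in\Sigma^{1,L}_C$.
\item $\sum_k\xi_k\psi_k\in\Sigma^{1,L}_{Cn}$ for every product sign vector $\xi$.
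\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\{-1,0,1\}^n$, define
\[
\theta_a(t)=\sum_{j=1}^na_j\big[\Lambda(nt-j+1)-\Lambda(-nt-j+1)\big].
\]
This function is odd. It is realized with depth two and at most $12$ weights for each nonzero $a_j$. Next, define
\[
\Pi(u)=4\sum_{\sigma\in\{\pm1\}^d}\sigma_1\cdots\sigma_d\,\rho_1(\sigma\cdot u-d+\tfrac12),\qquad u\in\R^d .
\]
This function is odd in each variable. On $[0,1]^d$ it equals $4\rho_1(u_1+\dots+u_d-d+\frac12)$, which lies in $[0,2]$.

Let $m=\lfloor(L-1)/2\rfloor$. Thus $\kappa=dm$ if $L=2m+1$, and $\kappa=dm+1$ if $L=2m+2$. For $\mathbf a=(a^1,\dots,a^\kappa)$, put
\[
U_i(x)=\theta_{a^{im}}\circ\dots\circ\theta_{a^{(i-1)m+1}}(x_i),\qquad
G_{\mathbf a}=\begin{cases}\Pi(U_1,\dots,U_d),&L\text{ odd},\\ \theta_{a^\kappa}\big(\Pi(U_1,\dots,U_d)\big),&L\text{ even}.\end{cases}
\]
The map $U=(U_1,\dots,U_d)$ has depth $2m$. We multiply out its last affine map with the first one of $\Pi$. For even $L$ we do the same between $\Pi$ and $\theta_{a^\kappa}$. Each step multiplies the number of weights involved by at most $2^d$. So $G_{\mathbf a}$ has depth $L$, and its number of weights is at most $C$ times one plus the number of nonzero entries of $\mathbf a$.

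Write $G$ for the function with all entries of $\mathbf a$ equal to one, and let $I_j=((j-1)/n,j/n)$. In the evaluation of $G(x)$, let $k_i(x)$ be the index of the interval that contains the argument of the $i$th function $\theta$. If some argument lies in none of the intervals, then $G_{\mathbf a}(x)=0$ for all $\mathbf a$. For $t\in I_j$ and $\sigma,\sigma_i\in\{-1,0,1\}$, we have
\[
\theta_a(\sigma t)=\sigma a_j\theta_{(1,\dots,1)}(t),\qquad\Pi(\sigma_1u_1,\dots,\sigma_du_d)=\sigma_1\cdots\sigma_d\Pi(u).
\]
It follows that
\[
G_{\mathbf a}(x)=a^1_{k_1(x)}\cdots a^\kappa_{k_\kappa(x)}\,G(x).
\]
Define $\psi_k=G\,\one_{\{k(x)=k\}}$. Taking $a^i=e_{k_i}$ gives (ii), and taking $a^i=\epsilon^i$ gives (iii). The supports are disjoint by definition.

It remains to bound the measure in (i). Let $x$ be uniform on $\Omega$, and consider the evaluation of $G$. The map $\theta_{(1,\dots,1)}$ sends the uniform distribution on each $I_j$ to the uniform distribution on $[0,1]$. Hence $k_1(x),\dots,k_{dm}(x)$ are independent and uniform on $[n]$, and $U(x)$ is uniform on $[0,1]^d$ and independent of them. For $0\le v\le2$,
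\[
\P(\Pi(U)>v)=\frac1{d!}\Big(\frac{2-v}4\Big)^d .
\]
So $\Pi(U)$ has density at least $c$ on $(0,1)$. For odd $L$, use that $\Pi(U)\ge1/2$ with probability at least $c/2$. For even $L$, use that $\Pi(U)$ lies in the middle half of $I_{k_\kappa}$ with probability at least $c/(2n)$.
\end{proof}

From now on, $\Psi g=\sum_kg_k\psi_k$. Arbitrary signs are expensive.

\begin{lemma}[Complexity of Arbitrary Signs]\label{lem:hard}
There is $c_0>0$, depending only on $d$ and $L$, with the following property. Let $\nu\ge2$ and suppose that $E(\Psi g,\Sigma^{r',L'}_\nu)_1<c_0$ for at least half of the $g\in\{\pm1\}^N$. Then $N\lesssim\nu\log(\nu N)$ if $L'<\infty$, and $N\lesssim\nu(\nu+\log N)$ if $L'=\infty$.
\end{lemma}

\begin{proof}
Let $c_0=c/32$ with $c$ from Lemma \ref{lem:prod}(i). For each such $g$, choose $H_g\in\Sigma_\nu^{r',L'}$ with $\|\Psi g-H_g\|_1<c_0$. Draw $x_k$ uniformly from $\{\psi_k\ge1/2\}$. If $\sign H_g(x_k)\ne g_k$, then $|\Psi g-H_g|\ge1/2$ at $x_k$. So the expected number of such $k$ is at most $2Nc_0/c=N/16$.

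Averaging over $g$, we can fix the points so that at least $2^N/4$ vectors $g$ differ from $(\sign H_g(x_k))_k$ in at most $N/8$ places. A given vector in $\{-1,0,1\}^N$ is that close to at most $\sum_{j\le N/8}\binom Nj\le2^{0.55N}$ vectors $g$. Thus the $H_g$ produce at least $2^{0.45N-2}$ sign vectors. Now apply Lemma \ref{lem:count}.
\end{proof}

We can now prove the main result. The second space is taken with the weakest norm, so the conclusion also holds for $A^\beta_{q'}(L^{p'},\Sigma^{r',L'})$ with any $q'$ and any $p'\ge1$.

\begin{theorem}[Limits of Coefficient Descriptions]\label{thm:main}
Let $d,r,r'\ge1$, $\alpha,\beta>0$, $0<q\le\infty$, $1\le p\le\infty$, $3\le L\le\infty$ and $2\le L'\le\infty$. Put
\[
A=A^\alpha_q(L^p,\Sigma^{r,L}),\qquad B=A^\beta_\infty(L^1,\Sigma^{r',L'}).
\]
\begin{enumerate}
\item If $L<\infty$ and $(A,B)$ has a coefficient description, then $\beta\le\alpha/\kappa(d,L)$ for $L'<\infty$, and $\beta\le2\alpha/\kappa(d,L)$ for $L'=\infty$.
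\item If $L=\infty$, then $(A,B)$ has no coefficient description.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemmas \ref{lem:prod} and \ref{lem:act} and by \eqref{eq:bern}, the hypotheses of Lemma \ref{lem:transfer} hold with $R_0\lesssim1$ and $R\lesssim n^\alpha$. Fix $a>\alpha/\beta$ and let $\nu=\lceil n^a\rceil$. For at least half of the $g$,
\[
E(\Psi g,\Sigma^{r',L'}_\nu)_1\le\|\Psi g-F_g\|_1+\nu^{-\beta}\|F_g\|_B\lesssim N^{-1}+n^{\alpha-a\beta}(\log N)^b .
\]
The right side tends to zero as $n\to\infty$. For large $n$, Lemma \ref{lem:hard} therefore gives $n^\kappa\lesssim n^a\log n$ if $L'<\infty$, and $n^\kappa\lesssim n^{2a}$ if $L'=\infty$. So $\kappa\le a$ or $\kappa\le2a$, respectively. Let $a$ decrease to $\alpha/\beta$.

(ii) For each finite depth $L_0\ge3$, the class of depth $L_0$ embeds in $A$, and a description restricts to it. By (i), $\beta\le2\alpha/\kappa(d,L_0)$ for every $L_0$. This is impossible.
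\end{proof}

The proof of (ii) also applies when the depth is only allowed to grow with $n$, however slowly. This includes the logarithmic depth used in \cite{AN}.

\begin{corollary}[No Unconditional Basis]
Let $d=1$ and $4\le L\le\infty$, or let $d\ge2$ and $3\le L\le\infty$. Then $A^\alpha_q(L^p,\Sigma^{r,L})$ is not isomorphic to a complemented subspace of a quasi-normed lattice. In particular, it has no unconditional basis.
\end{corollary}

\begin{proof}
Otherwise (D1) holds with $\beta=\alpha$, $r'=r$ and $L'=L$. This contradicts Theorem \ref{thm:main}, because $\kappa(d,L)\ge2$ when $L$ is finite.
\end{proof}

For $d=1$ the threshold $L=4$ is exact. If $L\le3$, $1<p<\infty$, $\alpha<r+1$ and $1/\tau=\alpha+1/p$, then $A^\alpha_\tau(L^p,\Sigma^{r,L})$ is the Besov space $B^\alpha_\tau(L^\tau)$ by Theorem \ref{thm:pieces} and \cite{Petrushev}. This space has an unconditional wavelet basis. More generally, Besov spaces show that the factor $\kappa$ cannot be increased.

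\begin{theorem}[Sharpness]\label{thm:sharp}
The following pairs satisfy {\rm(D1)}.
\begin{enumerate}
\item The pair $A^\alpha_q(L^p,\Sigma^{r,L})$, $A^\beta_\infty(L^p,\Sigma^{r,L})$, if $d=1$, $L<\infty$, $1<p<\infty$ and $\beta<\min\{\alpha/\kappa(1,L),\,r+1\}$.
\item The pair $A^\alpha_q(L^\infty,\Sigma^{r,L})$, $A^\beta_\infty(L^1,\Sigma^{r,L})$, if $d\ge1$, $L\ge3$ is odd and $\beta<\min\{\alpha/\kappa(d,L),\,1/d\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This is a restatement of known results. Let $1/\tau=\beta+1/p$. The inverse estimate of \cite{GKNV} embeds the first space in $B^\beta_\tau(L^\tau)$. Petrushev's direct estimate for free-knot splines \cite{Petrushev} embeds $B^\beta_\tau(L^\tau)$ in the second space, because a piecewise polynomial of degree $r$ with $n$ pieces is an $L^p$ limit of elements of $\Sigma^{r,2}_{Cn}$. The wavelet transform identifies $B^\beta_\tau(L^\tau)$ with a complemented subspace of $\ell^\tau$ \cite{Cohen}.

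(ii) Let $L=2m+1$ and $s=d\beta$, so that $s<\min\{\alpha/m,1\}$. A function of quasi-norm one in the first space can be written as $\sum_{j\ge0}f_j$, with $f_j\in\Sigma^{r,L}_{C2^j}$ and $\|f_j\|_\infty\lesssim2^{-j\alpha}$. By Theorem \ref{thm:pieces}, the variation of $f_j$ along each axis-parallel segment in $\Omega$ is $\lesssim2^{jm}\|f_j\|_\infty$. So its $L^1$ modulus of continuity at $t$ is $\lesssim2^{-j\alpha}\min\{1,2^{jm}t\}$, and
\[
\|f_j\|_{B^s_1(L^1)}\lesssim2^{j(ms-\alpha)} .
\]
Summing over $j$, the first space embeds in $B^s_1(L^1)$. The Haar system identifies this Besov space with $\ell^1$, and piecewise constants on $2^{jd}$ dyadic cubes approximate its unit ball in $L^1$ with error $\lesssim2^{-js}$ \cite{Cohen}. Finally, for a polytope $P=\{\ell_1\le0,\dots,\ell_J\le0\}$ with affine $\ell_i$, we have
\begin{equation}\label{eq:poly}
\one_P=\lim_{M\to\infty}\rho_1\Big(1-M\sum_{i=1}^J\rho_1(\ell_i)\Big)
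\end{equation}
pointwise and boundedly. With Lemma \ref{lem:act}, the piecewise constants therefore lie in the $L^1$ closure of $\Sigma^{r,3}_{C2^{jd}}$. Hence $B^s_1(L^1)$ embeds in the second space.
\end{proof}

\section{Frames in Several Variables}\label{sec:frames}
For $d\ge2$ there is a second obstruction, which does not rely on oscillation. Two hidden layers represent arbitrarily thin parallelograms at bounded cost, and no frame represents all of them sparsely. As a result, the loss $\alpha/\beta$ is unbounded even at fixed depth. The proof is an uncertainty principle between small squares and long strips, in the spirit of \cite{DH}.

\begin{theorem}[Frames]\label{thm:frames}
Let $d\ge2$, $L\ge3$ and $L'<\infty$. Put $A=A^\alpha_q(L^2,\Sigma^{r,L})$ and $B=A^\beta_\infty(L^2,\Sigma^{r',L'})$. Suppose that $(\lambda_i)$ and $(\phi_i)$ are sequences in $L^2(\Omega)$ such that, for all $f\in A$, all $I$ and all choices of signs,
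\begin{equation}\label{eq:frame}
f=\sum_i\ip f{\lambda_i}\phi_i\ \text{ in }L^2,\qquad\Big\|\sum_{i\le I}\pm\ip f{\lambda_i}\phi_i\Big\|_B\le C\|f\|_A .
\end{equation}
Then $\beta\le3/8$.
\end{theorem}

\begin{proof}
We may assume $\beta<1/2$. Let $s$ be a large integer. We dilate the first two variables by $s$, and normalize the dilation to be unitary in $L^2$. This preserves \eqref{eq:frame} with the same constant, so we work on $(0,s)^2\times(0,1)^{d-2}$. Functions on $\R^2$ are regarded as constant in the other variables. In convolutions, $\lambda_i$ and $\phi_i$ are integrated over the other variables and extended by zero to $\R^2$. Let $Q=[-\frac12,\frac12]^2$ and $v_i=\phi_i*\one_Q$.

\emph{Step 1: summability.} We claim that
\begin{equation}\label{eq:summ}
\sum_i|\ip f{\lambda_i}|\,\|v_i\|_2\lesssim\Gamma\|f\|_A,\qquad\text{where }\Gamma=s^{1-2\beta}\log s .
\end{equation}
Let $Z(x)$ be the integral of white noise on $\R^2$ over $Q+x$. Then $\ip\phi Z$ is a centred Gaussian with standard deviation $\|\phi*\one_Q\|_2\le\|\phi\|_2$. On our domain, $\E\|Z\|_2\le s$ and $\E\|Z\|_4\lesssim s^{1/2}$. Choosing the signs in \eqref{eq:frame} according to those of $\ip f{\lambda_i}\ip{\phi_i}Z$, we see that it suffices to prove
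\begin{equation}\label{eq:width}
\E\sup_{\|F\|_B\le1}|\ip FZ|\lesssim\Gamma .
\end{equation}

First consider $F\in\Sigma^{r',L'}_n$ with $\|F\|_2\le1$ and $2\le n\lesssim s^2$. Truncating $F$ at the levels $\pm s^2$ changes it by at most $1/s$ in $L^{4/3}$. By Lemma \ref{lem:count}, the truncated functions form a class of pseudo-dimension $V\lesssim n\log n$. Haussler's theorem \cite{Haussler} states that a class with values in $[-1,1]$ and pseudo-dimension $V$ has an $\varepsilon$-net of size $(C/\varepsilon)^{CV}$ in $L^1$ of any probability measure. So the truncated class has a $(1/s)$-net in $L^{4/3}$ of size $s^{CV}$. We take the net inside the class, so that its elements have $L^2$ norm at most one. The Gaussian maximal inequality and H\"older's inequality give
\[
\E\sup_F|\ip FZ|\lesssim\sqrt{V\log s}+s^{-1}\E\|Z\|_4\lesssim\sqrt n\log s .
\]
Now let $\|F\|_B\le1$, and choose $J$ with $s^2\le2^J<2s^2$. We can write $F=F_1+\dots+F_J+F'$, where $F_j\in\Sigma^{r',L'}_{C2^j}$, $\|F_j\|_2\lesssim2^{-j\beta}$ and $\|F'\|_2\lesssim s^{-2\beta}$. The left side of \eqref{eq:width} is therefore
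\[
\lesssim\sum_{j\le J}2^{j(1/2-\beta)}\log s+s^{1-2\beta}\lesssim\Gamma .
\]

\emph{Step 2: squares and strips.} For integers $|j|\le s$, let
\[
P_j=\{x\in\R^2:|x_1|\le s/2,\ |x_2-jx_1/s|\le1/2\},
\]
which has area $s$. Let $P$ be $Q$ or one of the $P_j$. By \eqref{eq:poly}, Lemma \ref{lem:act} and \eqref{eq:bern}, we have $\|\one_{P+x}\|_A\lesssim|P|^{1/2}$. The set $P+x$ meets $(0,s)^2$ only for $x$ in a set of area $\lesssim s^2$. Integrating \eqref{eq:summ} over $x$ gives
\begin{equation}\label{eq:L1}
\sum_i\|\lambda_i*\one_P\|_1\|v_i\|_2\lesssim\Gamma s^2|P|^{1/2}.
\end{equation}

Fix a nonzero even Schwartz function $\eta$ with $\hat\eta\ge0$ supported in
\[
D=\{\zeta\in\R^2:|\zeta_1|\le|\zeta_2|,\ 1\le|\zeta_2|\le2\},
\]
where $\hat\eta(\zeta)=\int\eta(x)e^{-\mathrm ix\cdot\zeta}dx$. Put $u_i=\eta*\lambda_i*\one_Q$. Then $\|u_i\|_1\lesssim\|\lambda_i*\one_Q\|_1$.

The sets $D_j=\{\zeta\in D:|s\zeta_1+j\zeta_2|\le1\}$ with $|j|\le s$ cover $D$, and each has area at most $4/s$. On $D_j$, with $\sinc t=\sin(t)/t$,
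\[
\hat\one_{P_j}(\zeta)=s\,\sinc\Big(\frac{s\zeta_1+j\zeta_2}2\Big)\sinc\Big(\frac{\zeta_2}2\Big)\ge\frac s2 .
\]
So $|\hat\lambda_i|\le2s^{-1}\|\lambda_i*\one_{P_j}\|_1$ on $D_j$, and
\[
\|u_i\|_\infty\lesssim\int_D|\hat\lambda_i|\lesssim s^{-2}\sum_{|j|\le s}\|\lambda_i*\one_{P_j}\|_1 .
\]
With \eqref{eq:L1}, we obtain $\sum_i\|u_i\|_1\|v_i\|_2\lesssim\Gamma s^2$ and $\sum_i\|u_i\|_\infty\|v_i\|_2\lesssim\Gamma s^{3/2}$. Since $\|u_i\|_2^2\le\|u_i\|_1\|u_i\|_\infty$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:upper}
\sum_i\|u_i\|_2\|v_i\|_2\lesssim\Gamma s^{7/4}.
\end{equation}

\emph{Step 3: the trace.} By \eqref{eq:frame},
\[
\sum_i\ip{\one_{Q+y}}{\lambda_i}\ip{\phi_i}{\one_{Q+x}}=|(Q+x)\cap(Q+y)\cap(0,s)^2| .
\]
The sum of the absolute values of the terms is bounded uniformly in $(x,y)$, again by \eqref{eq:frame}, and it vanishes outside a bounded set. Integrating against $\eta(x-y)$ gives
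\[
\sum_i\ip{u_i}{v_i}=s^2\,(\eta*\one_Q*\one_Q)(0)=cs^2,\qquad c=(2\pi)^{-2}\int\hat\eta\,\hat\one_Q^2>0 .
\]
Together with \eqref{eq:upper}, this shows $s^{1/4}\lesssim s^{1-2\beta}\log s$ for all large $s$. Hence $\beta\le3/8$.
\end{proof}

\section{Separation of ReLU and RePU Networks}\label{sec:relu}
By Lemma \ref{lem:act}, each ReLU class embeds in the corresponding RePU class. In one variable, a short ReLU network can have exponentially many pieces, so counting pieces does not show that the embedding is strict. We use instead that its breakpoints are rational functions of low degree in its parameters. The dimension count below comes from the theory of polynomials that are hard to compute \cite{Strassen}, in the form used by Baur and Halupczok \cite{BH}.

\begin{lemma}[Spikes at Square Roots]\label{lem:spikes}
Let $1\le p\le\infty$. For each sufficiently large integer $i$ there is a continuous function $v_i$ on $\R$, supported in $[0,1]$, with the following properties.
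\begin{enumerate}
\item $\|v_i\|_p\le4$, and $v_i$ is realized with activations $\rho_1,\rho_2$ and at most $Ci$ weights.
\item $E(v_i,\Sigma^{1,\infty}_{2^i})_p\ge c/i$ on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\delta<1/2$, put
\[
v(t)=\delta^{-1-1/p}\rho_1\big(\Lambda^{\circ2i}(\rho_2(t))-1+\delta\big),
\]
where $\Lambda^{\circ2i}$ is the $2i$-fold composition. For odd $\ell$ with $0<\ell<4^i$, this function equals $\delta^{-1/p}(1-|4^it^2-\ell|/\delta)$ on
\[
J_\ell=\{t>0:|4^it^2-\ell|\le\delta\},
\]
and it vanishes outside these intervals. We have $4^{-i}\delta\le|J_\ell|\le2^{1-i}\delta/\sqrt\ell$. So the support has measure at most $4\delta$, and (i) holds for every $\delta$.

As $\delta\to0$, the interval $J_\ell$ shrinks to $z_\ell=2^{-i}\sqrt\ell$. The function $\delta^{1/p}v$, rescaled from $J_\ell$ to $[0,1]$, converges uniformly to $\Lambda$. The $L^1(0,1)$ distance from $\Lambda$ to the affine functions is $1/4$. Hence, for small $\delta$ and every affine function $a$,
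\begin{equation}\label{eq:affine}
\|v-a\|_{L^p(J_\ell)}\ge\tfrac18\delta^{-1/p}|J_\ell|^{1/p}\ge\tfrac184^{-i/p}.
\end{equation}

Let $K$ be the number of odd primes below $4^i$, so that $c4^i/i\le K\le4^i$. Put $M=\lceil K/2\rceil$ and $n=2^i$. For large $i$,
\begin{equation}\label{eq:dim}
2^M>(Mn+1)^{2n+1}.
\end{equation}
We claim that, if $\delta$ is small enough, each $F\in\Sigma_n^{1,\infty}$ is affine on $J_\ell$ for at least $K/2$ primes $\ell$. By \eqref{eq:affine}, this gives $\|v-F\|_p\ge\frac18(4^{-i}K/2)^{1/p}\ge c/i$, and (ii) follows.

To prove the claim, consider a breakpoint $t$ of a reduced ReLU network with parameter vector $w$. Take the first layer that contains a neuron whose output is not affine near $t$. The pre-activation of that neuron is affine near $t$, vanishes at $t$, and has nonzero slope. Near $t$, each neuron in an earlier layer outputs either its pre-activation or zero. It follows that
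\[
t=b(w)/a(w),\qquad a(w)\ne0,
\]
where $a$ and $b$ are polynomials with integer coefficients and degree at most $n$. They belong to a finite list that depends only on the architecture.

Suppose that the claim fails along a sequence $\delta\to0$. After passing to a subsequence, we have one architecture, one set $\mathcal P$ of $M$ primes, fixed polynomials $a_\ell,b_\ell$, and parameter vectors $w_\delta$, such that
\[
a_\ell(w_\delta)\ne0,\qquad b_\ell(w_\delta)/a_\ell(w_\delta)\to z_\ell\qquad(\ell\in\mathcal P).
\]
The $2^M$ polynomials $\prod_{\ell\in I}b_\ell\prod_{\ell\in\mathcal P\setminus I}a_\ell$, for $I\subset\mathcal P$, have degree at most $Mn$ in at most $2n+1$ variables. By \eqref{eq:dim}, they satisfy a nontrivial linear relation with rational coefficients $c_I$. Evaluate this relation at $w_\delta$, divide by $\prod_{\ell\in\mathcal P}a_\ell(w_\delta)$, and pass to the limit. We obtain
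\[
\sum_{I\subset\mathcal P}c_I\,2^{-i\,\#I}\Big(\prod_{\ell\in I}\ell\Big)^{1/2}=0 .
\]
This is impossible, because the square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ \cite{Besicovitch}.
\end{proof}

\begin{theorem}[Failure of Saturation at $r=1$]\label{thm:relu}
Let $d\ge1$ and $1\le p\le\infty$. There is $f\in L^p(\Omega)$, depending only on $x_1$ and continuous if $p=\infty$, such that for all $r\ge2$ and $n\ge2$,
\[
E(f,\Sigma^{r,\infty}_n)_p\le C\exp(-cn^{1/3}),\qquad E(f,\Sigma^{1,\infty}_n)_p\ge c\exp(-C\sqrt{\log n}).
\]
In particular, $f$ belongs to every RePU class $A^\alpha_q(L^p,\Sigma^{r,\infty})$ and to no ReLU class $A^\beta_\infty(L^p,\Sigma^{1,\infty})$.
\end{theorem}

\begin{proof}
Choose $j_0\ge1$ so that Lemma \ref{lem:spikes} applies for $i\ge j_0^2$, and put
\[
f(x)=\sum_{j\ge j_0}2^{-j}\,2^{j/p}\,v_{j^2}(2^jx_1-1).
\]
The $j$th term is supported in the slab $2^{-j}\le x_1\le2^{1-j}$ and has norm at most $4\cdot2^{-j}$. The sum up to $j=J$ is realized with $O(J^3)$ weights and activations $\rho_1,\rho_2$ and the identity. By Lemma \ref{lem:act}, we get $E(f,\Sigma^{r,\infty}_{CJ^3})_p\le4\cdot2^{-J}$. This is the first estimate.

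For the second, let $n\le2^{j^2}$ with $j\ge j_0$, and let $F\in\Sigma^{1,\infty}_n$. Restrict $F$ to any segment parallel to the $x_1$-axis that crosses the $j$th slab, and rescale the segment to $(0,1)$. The result is a univariate ReLU network with at most $n$ weights. Lemma \ref{lem:spikes}(ii) and Fubini's theorem give $\|f-F\|_p\ge c2^{-j}j^{-2}$. Now take $j=\max\{j_0,\lceil\sqrt{\log_2n}\,\rceil\}$.
\end{proof}

The first estimate holds for any activation for which $\rho_1$ and $t\mapsto t^2$ are locally uniform limits of networks of fixed size. This includes softplus, GELU and SiLU: rescaling gives $\rho_1$, and second differences give the square.

\begin{remark}[Scope]
Definition \ref{def:desc} requires a linear transform and a lattice quasi-norm. It does not cover descriptions by matrix ranks or by infima over compositions, and we do not exclude those. For $d\ge2$, we do not treat networks with one hidden layer. Nor do we determine the best possible $\beta$ when both classes are measured in the same $L^p$ norm. Finally, the networks in Theorem \ref{thm:relu} have very large weights. The definition of the approximation classes permits this, but the theorem makes no claim about classes defined with a bound on the weights.
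\end{remark}

\end{document}
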